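\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\z}{{\mathbb Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sums of three powerful numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer is called powerful if it is divisible by the square of each of its prime factors. It is conjectured that $7,15,23,87,111$ and $119$ are the only positive integers that are not sums of at most three powerful numbers. Heath-Brown proved that there are finitely many exceptions. We prove the conjecture, with no restriction on size, for all integers congruent to $1$ modulo $3$ and for all integers that are not squarefree. In particular, we show that $x^2+27y^2+27z^2$ represents every integer $24k+7$ with $k\ge1$. The case of squarefree integers congruent to $15$ or $23$ modulo $24$ remains open.
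\end{abstract}

\maketitle

\section{Introduction}

The three square theorem of Legendre and Gauss says that a positive integer is a sum of three integral squares exactly when it is not of the form $4^s(8t+7)$. It is natural to ask whether a slightly larger set of summands removes these exceptions. A positive integer $N$ is called {\it powerful} (or {\it square-full}) if $p^2\mid N$ for every prime $p\mid N$. For example, $x^2$, $8x^2$ and $27x^2$ are powerful for any nonzero integer $x$. The number of powerful numbers up to $X$ has the same order of magnitude as the number of squares.

Erd\H os and Ivi\'c asked whether every large integer is a sum of at most three powerful numbers. Numerical evidence led to the conjecture, stated for example by Mollin and Walsh \cite{mw}, that the only positive integers which are not such sums are
\begin{equation}\label{six}
7,\ 15,\ 23,\ 87,\ 111 \ \text{ and } \ 119.
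\end{equation}
Heath-Brown \cite{hb} answered the question of Erd\H os and Ivi\'c affirmatively. His theorem can also be deduced from the work of Duke and Schulze-Pillot \cite{ds} on ternary quadratic forms. Both proofs are analytic and apply only to sufficiently large integers, so they do not determine the exceptions.

The conjecture reduces at once to integers congruent to $7$ modulo $8$, that is, to the classes $7$, $15$ and $23$ modulo $24$. In Section 2 we settle it for the first of these classes, by proving that every $n\equiv 7 \pmod{24}$ with $n>7$ is of the form
$$
x^2+27y^2+27z^2 .
$$
In Section 3 we settle it for all integers that are not squarefree. To our knowledge, the conjecture was not previously known for all members of any reduced residue class contained in the class $7$ modulo $8$. We do not prove the whole conjecture: our arguments do not apply to squarefree integers congruent to $15$ or $23$ modulo $24$.

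The proofs use no computer calculation. We start from a representation by a form of class number one and move it by rational isometries or similitudes until the required coordinates are divisible by $3$. In Section 2, a failure of this process gives a finite set of vectors stable under an isometry of infinite order, and such vectors must lie on its axis. This way of using an isometry comes from the work of Oh \cite{oh}; see also Ju and Oh \cite[Lemma 3.3]{jo}, who apply it to divisibility conditions modulo $3$. The result of Section 3 is analogous to the theorem of Ono and Soundararajan \cite{os} that Ramanujan's form $x^2+y^2+10z^2$ represents all locally represented integers that are not squarefree. Their proof uses Hecke eigenvalues, whereas ours uses explicit similitudes.

We denote the form $ax^2+by^2+cz^2$ by $\langle a,b,c\rangle$. Besides the three square theorem, we use the following classical facts (see \cite{di}). The positive integers not represented by
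\begin{equation}\label{reg}
\begin{array}{lll}
\langle 1,1,2\rangle & \text{are those of the form} & 4^s(16t+14),\\
\langle 1,1,3\rangle & \text{are those of the form} & 9^s(9t+6),\\
\langle 1,3,3\rangle & \text{are those of the form} & 9^s(3t+2),
\end{array}
\end{equation}
where $s$ and $t$ are non-negative integers.

\section{Integers congruent to $7$ modulo $24$}

We first record a similitude that is needed in both sections. Let $e$ be a positive integer, let $x\in\z$, and let $\alpha,\beta,w\in\z[i]$. Put
\begin{equation}\label{sim}
\begin{aligned}
x'&=(|\alpha|^2-e|\beta|^2)\,x+2e\im(\alpha\bar\beta w),\\
w'&=\alpha^2w+e\beta^2\bar w-2i\alpha\beta x .
\end{aligned}
\end{equation}
In the quaternion algebra with $i^2=-1$, $j^2=-e$ and $ij=-ji$, we have $x'i+w'j=\gamma(xi+wj)\bar\gamma$, where $\gamma=\alpha+\beta j$. Taking norms gives
\begin{equation}\label{norm}
x'^2+e|w'|^2=(|\alpha|^2+e|\beta|^2)^2\,(x^2+e|w|^2).
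\end{equation}

For a prime $p\ge5$, the positive integer $p-3$ is prime to $3$. Hence $p-3=a^2+b^2+3d^2$ for some integers $a,b,d$ by \eqref{reg}. With $\alpha=a+bi$ and $\beta=1+di$, we obtain
\begin{equation}\label{p3}
p=|\alpha|^2+3|\beta|^2, \quad\text{where } \ 3\nmid\alpha \ \text{ and } \ 3\nmid\beta \ \text{ in } \z[i].
\end{equation}

\begin{thm}\label{seven}
The form $\langle 1,27,27\rangle$ represents every integer $n>7$ with $n\equiv 7\pmod{24}$.
\end{thm}

\begin{proof}
Let $n\equiv7\pmod{24}$ be a positive integer that is not represented by $\langle1,27,27\rangle$. We shall show that $n=7$. Let $R$ be the set of integer solutions of
$$
x^2+3y^2+3z^2=n,
$$
and let $R_1$ be the subset of solutions with $xyz$ odd. The set $R$ is nonempty by \eqref{reg}, and $3\nmid x$ for every $(x,y,z)\in R$. By assumption, no element of $R$ has both $y$ and $z$ divisible by $3$. The maps
$$
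\sigma_1(x,y,z)=\Big(\frac{3y-x}2,\ \frac{x+y}2,\ z\Big),\qquad
\sigma_2(x,y,z)=\Big(\frac{3z-x}2,\ y,\ \frac{x+z}2\Big)
$$
are rational isometries of $\langle1,3,3\rangle$.

First, we show that $R_1$ is nonempty. Let $(x,y,z)\in R$. If $x$ is odd, then $y^2+z^2\equiv2\pmod 8$, so $(x,y,z)\in R_1$. If $x$ is even, then after interchanging $y$ and $z$ if necessary, $y$ is even and $z$ is odd. In this case $x^2+3y^2\equiv4\pmod 8$. Hence $x/2$ and $y/2$ have opposite parities, and $\sigma_1(x,y,z)\in R_1$.

Next, we claim that
\begin{equation}\label{unit}
3\nmid yz \quad\text{for every } (x,y,z)\in R_1 .
\end{equation}
Indeed, the three vectors $(x,y,z)$, $\sigma_1(x,y,z)$ and $\sigma_1(x,-y,z)$ lie in $R$ and have the same third coordinate $z$. Their second coordinates are $y$, $(x+y)/2$ and $(x-y)/2$. Since $3\nmid x$, one of these is divisible by $3$. Therefore $3\nmid z$, and by symmetry $3\nmid y$.

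By \eqref{unit}, a change of signs carries any element of $R_1$ into the set
$$
\Omega=\{(x,y,z)\in R_1 : x\equiv y\equiv z\equiv1 \pmod 3\}.
$$
We show that $\Omega$ is stable under $\sigma_1$ and $\sigma_2$. Let $(x,y,z)\in\Omega$. If $x\equiv-y\pmod4$, then $\sigma_1(x,-y,z)$ lies in $R_1$ and its second coordinate $(x-y)/2$ is divisible by $3$. This contradicts \eqref{unit}. Hence $x\equiv y\pmod 4$. It follows that both
$$
\frac{x+y}2 \quad\text{and}\quad \frac{3y-x}2=2y-\frac{x+y}2
$$
are odd and congruent to $1$ modulo $3$. Thus $\sigma_1(x,y,z)\in\Omega$, and by symmetry $\sigma_2(x,y,z)\in\Omega$.

Now attach to $(x,y,z)\in\Omega$ the pair of integers $(a,b)=(y-x,z-x)$. On these pairs, the two isometries act by
$$
\sigma_1:(a,b)\mapsto\Big(-a,\ b-\frac{3a}2\Big),\qquad
\sigma_2:(a,b)\mapsto\Big(a-\frac{3b}2,\ -b\Big).
$$
Suppose that $(a,b)\ne(0,0)$ for some element of $\Omega$, and choose such an element with $\min(\ord_2a,\ord_2b)$ as small as possible. By symmetry, we may assume that $\ord_2a\le\ord_2b$. Then $\ord_2(b-3a/2)=\ord_2a-1$, which contradicts the choice. Therefore every element of $\Omega$ satisfies $x=y=z$. We have proved that, for some positive integer $k$,
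\begin{equation}\label{axis}
n=7k^2 \quad\text{and}\quad R_1=\{(\pm k,\pm k,\pm k)\}.
\end{equation}

Finally, suppose that $k$ has a prime factor $p$. Then $p\ge5$, so $7p^2\equiv7\pmod{24}$. Furthermore, $7p^2$ is not represented by $\langle1,27,27\rangle$, because $n=(k/p)^2\cdot7p^2$ is not. Hence we may assume that $n=7p^2$. Take $\alpha$ and $\beta$ as in \eqref{p3}, and apply \eqref{sim} with $e=3$, $x=1$ and $w=\pm(1+i)$. By \eqref{norm} this gives two elements of $R$, and the sum of their first coordinates is $2(p-6|\beta|^2)$. This sum is not divisible by $p$, since $0<|\beta|^2<p$. So $R$ contains a vector that is nonzero modulo $p$. The passage from $R$ to $R_1$ described above is invertible modulo $p$, so $R_1$ also contains such a vector. This contradicts \eqref{axis}. Hence $k=1$ and $n=7$.
\end{proof}

\section{Integers that are not squarefree}

The purpose of this section is the following theorem.

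\begin{thm}\label{square}
Every positive integer that is not squarefree is a sum of at most three powerful numbers.
\end{thm}

Its proof rests on four lemmas. The first is due to Jones \cite{jones}, and we include the short proof.

\begin{lem}\label{jones}
If $N=x^2+2y^2$ is a positive multiple of $3$, where $x,y\in\z$, then $N=u^2+2v^2$ for some integers $u,v$ with $3\nmid uv$.
\end{lem}

\begin{proof}
In the principal ideal domain $\z[\sqrt{-2}]$, we have $3=\pi\bar\pi$ with $\pi=1+\sqrt{-2}$. Write $x+y\sqrt{-2}=\pi^r\bar\pi^s\delta$, where $\delta$ is prime to $3$, and put $u+v\sqrt{-2}=\pi^{r+s}\delta$. This element has norm $N$ and is not divisible by $3$. Since $3\mid N$, we have $u^2\equiv v^2\pmod3$. Hence $3\nmid uv$.
\end{proof}

\begin{lem}\label{coprime}
Let $p\ge5$ be a prime, and let $m$ be a positive integer prime to $3$. Then $p^2m$ is represented by $\langle1,1,27\rangle$.
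\end{lem}

\begin{proof}
By \eqref{reg}, we may write $m=|w|^2+3z^2$ with $w\in\z[i]$ and $z\in\z$. If $3\mid z$, it suffices to multiply $w$ and $z$ by $p$. Assume that $3\nmid z$, and take $\alpha$ and $\beta$ as in \eqref{p3}. Applying \eqref{sim} and \eqref{norm} with $e=3$ and $x=3z$, we obtain
$$
p^2m=|w'|^2+3z'^2,\quad\text{where}\quad z'=(p-6|\beta|^2)z+2\im(\alpha\bar\beta w).
$$
None of $\alpha$, $\beta$, $w$ is divisible by $3$, which is a prime of $\z[i]$. Hence the real or the imaginary part of $\alpha\bar\beta w$ is prime to $3$. After multiplying $w$ by a suitable power of $i$, we may therefore assume that $\im(\alpha\bar\beta w)\equiv pz\pmod 3$. Then $3\mid z'$, as required.
\end{proof}

\begin{lem}\label{p2}
For any prime $p\ge5$, there are $\alpha,\beta\in\z[i]$ such that
$$
p=|\alpha|^2+2|\beta|^2 \quad\text{and}\quad 3\nmid\im(\alpha\beta).
$$
\end{lem}

\begin{proof}
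It is enough to find such an expression for $p$ with $3\nmid\alpha$ and $3\nmid\beta$, since we may then replace $\beta$ by $i\beta$ if necessary.

First, assume that $p\equiv2\pmod3$. By \eqref{reg}, we have $p-2=a^2+b^2+2d^2$, and we may assume that $a$ is odd. If $3$ divides both $a$ and $b$, then it divides $d$. In that case Lemma \ref{jones}, applied to $a^2+2d^2$, gives another such expression with $3\nmid a$. Thus we may take $\alpha=a+bi$ and $\beta=1+di$.

Now assume that $p\equiv1\pmod3$. Put $a=1$ if $p\equiv3\pmod8$, and $a=2$ otherwise. Then $p-a^2$ is a positive multiple of $3$ and a sum of three squares. Two of these squares have the same parity, so $p-a^2=b^2+2c^2+2d^2$ for some integers $b,c,d$. We may assume that $b^2+2c^2>0$. If $3$ divides both $c$ and $d$, then it divides $b$. In that case Lemma \ref{jones}, applied to $b^2+2c^2$, gives another such expression with $3\nmid c$. Thus we may take $\alpha=a+bi$ and $\beta=c+di$.
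\end{proof}

\begin{lem}\label{three}
Let $p\ge5$ be a prime, and let $m$ be a positive integer such that $m\equiv15\pmod{24}$ and $9\nmid m$. Then $p^2m$ is represented by $\langle1,8,27\rangle$.
\end{lem}

\begin{proof}
Put $m=3l$, so that $l\equiv5\pmod8$ and $3\nmid l$. It is enough to find integers $Z,U,V$ such that
\begin{equation}\label{goal}
p^2l=Z^2+U^2+2V^2 \quad\text{and}\quad Z\equiv3\pmod 6 .
\end{equation}
Indeed, \eqref{goal} implies that $U^2+2V^2\equiv4\pmod8$. Hence $U$ and $V$ are even, and
$$
p^2m=(U+2V)^2+8\Big(\frac{U-V}2\Big)^2+27\Big(\frac Z3\Big)^2 .
$$

By \eqref{reg}, we have $l=z^2+u^2+2v^2$, where we may assume that $z$ is odd. If $3\mid z$, then $(Z,U,V)=(pz,pu,pv)$ satisfies \eqref{goal}. Assume that $3\nmid z$. Then $u^2+2v^2\equiv l-1\pmod3$, and $u^2+2v^2$ is positive because it is congruent to $4$ modulo $8$. If $l\equiv2\pmod3$, then $3\nmid u$. If $l\equiv1\pmod3$, we may arrange that $3\nmid u$ by Lemma \ref{jones}. In either case $3\nmid zu$.

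Take $\alpha$ and $\beta$ as in Lemma \ref{p2}, and apply \eqref{sim} with $e=2$, $x=2v$ and $w=z+ui$. Here $x'$ is even, so we may write $x'=2V$ and $w'=Z+Ui$. This defines an integral linear map $T:(z,u,v)\mapsto(Z,U,V)$, and \eqref{norm} shows that
$$
T^tMT=p^2M, \quad\text{where}\quad M=\operatorname{diag}(1,1,2).
$$
In particular, $Z^2+U^2+2V^2=p^2l$. The first row of $T$ is given by $Z=t_1z+t_2u+t_3v$, where
$$
t_1=\re(\alpha^2+2\beta^2),\qquad t_2=-\im(\alpha^2-2\beta^2),\qquad t_3=4\im(\alpha\beta).
$$
Since $|\alpha|^2$ is odd, $t_1$ is odd, while $t_2$ and $t_3$ are even. Hence $Z$ is odd. The $(1,1)$-entry of the identity $TM^{-1}T^t=p^2M^{-1}$ reads
$$
t_1^2+t_2^2+8\im(\alpha\beta)^2=p^2 .
$$
As $3\nmid\im(\alpha\beta)$, this gives $t_1^2+t_2^2\equiv2\pmod3$. Therefore $3\nmid t_1t_2t_3$.

We are still free to change the signs of $u$ and $v$. If $3\mid v$, choose the sign of $u$ so that $t_2u\equiv-t_1z\pmod3$. If $3\nmid v$, choose both signs so that $t_1z\equiv t_2u\equiv t_3v\pmod3$. In both cases $3\mid Z$, which proves \eqref{goal}.
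\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Let $n$ be a positive integer that is not squarefree. By the three square theorem, we may assume that $n=4^s(8t+7)$. If $s\ge1$, write $8t+7=x^2+y^2+2z^2$ by \eqref{reg}. Then
$$
n=(2^sx)^2+(2^sy)^2+8(2^{s-1}z)^2 .
$$
So assume that $n\equiv7\pmod8$.

Suppose that $n=9m$, so that $m\equiv7\pmod 8$. If $3\nmid m$, then $m=x^2+y^2+3z^2$ by \eqref{reg}, and $n=(3x)^2+(3y)^2+27z^2$. If $3\mid m$, then $m/3\equiv5\pmod8$ is a sum of three squares, and $n$ is represented by $\langle27,27,27\rangle$.

In the remaining case, $n=p^2m$ for a prime $p\ge5$ and an integer $m\equiv7\pmod8$ with $9\nmid m$. Lemma \ref{coprime} applies if $3\nmid m$, and Lemma \ref{three} applies if $3\mid m$. In every representation obtained, each summand is zero or powerful, and the theorem follows.
\end{proof}

\begin{cor}
If a positive integer $n$ is not a sum of at most three powerful numbers, then either $n=7$, or $n$ is squarefree and $n\equiv15$ or $23\pmod{24}$. In particular, $7$ is the only positive integer congruent to $1$ modulo $3$ that is not such a sum.
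\end{cor}

\begin{proof}
By Theorem \ref{square}, $n$ is squarefree, so $n\equiv7\pmod8$ by the three square theorem. The first assertion now follows from Theorem \ref{seven}. Finally, $7$ is an exception, since the only powerful numbers up to $7$ are $1$ and $4$.
\end{proof}

The other five integers in \eqref{six} are squarefree and lie in the classes $15$ and $23$ modulo $24$. Whether these two classes contain any further exception is still open.

\end{document}
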